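\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\nmExt}{\mathsf{nmExt}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\hinf}{H_\infty}
\newcommand{\thinf}{\widetilde{H}_\infty}

\title{Non-Malleable Extractors and Codes:\\ A Short Proof by Shannon Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Li constructed a seeded non-malleable extractor for min-entropy $O(\log\log n+\log(1/\eps))$ with seed length $O(\log n)+\log^{1+o(1)}(1/\eps)$. In 2023 he shortened the seed to $O(\log(n/\eps))$. Both proofs pass through several layers of auxiliary objects.

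We give a short proof of the stronger result. Our extractor evaluates twelve polynomials of degree at most two on the seed, and runs one alternating extraction through the twelve values. The analysis needs only an ordinary seeded extractor and basic entropy inequalities. The method gives:
\begin{enumerate}
\item a seeded non-malleable extractor with seed length $O(\log(n/\eps))$ that outputs $\lfloor k/4\rfloor$ bits whenever the min-entropy $k$ is at least a constant times $\log\log n+\log(1/\eps)$;
\item a non-malleable two-source extractor for a constant entropy rate below $1$, with linear output length and exponentially small error;
\item an explicit non-malleable code in the $2$-split-state model with constant rate and exponentially small error.
\end{enumerate}
\end{abstract}

\section{Introduction}

An extractor turns a weak random source into nearly uniform bits. A non-malleable extractor must do so even for an observer who sees its output on a tampered input. Explicit constructions with asymptotically optimal parameters are known, and the purpose of this paper is to give one whose whole analysis takes a few pages.

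\begin{definition}
For a random variable $X$ on $\zo^n$, let $\hinf(X)=-\log\max_x\Pr[X=x]$. We call $X$ an \emph{$(n,k)$-source} if $\hinf(X)\ge k$, and we call $n-\hinf(X)$ its \emph{deficiency}. A random string $A$ is \emph{$\eps$-uniform given $B$} if $(A,B)$ is within statistical distance $\eps$ of $(U,B)$, where $U$ is uniform and independent of $B$.
\end{definition}

\subsection{Non-malleable extractors}

The seeded version of the notion is due to Dodis and Wichs \cite{DW09}, and the seedless version to Cheraghchi and Guruswami \cite{CG14}.

\begin{definition}
A map $\nmExt:\zo^n\times\zo^d\to\zo^m$ is a (strong) \emph{seeded $(k,\eps)$ non-malleable extractor} if $\nmExt(X,Y)$ is $\eps$-uniform given $(\nmExt(X,f(Y)),Y)$ whenever $X$ is an $(n,k)$-source, $Y$ is uniform and independent of $X$, and $f:\zo^d\to\zo^d$ has no fixed point.
\end{definition}

\begin{definition}
A map $F:\zo^n\times\zo^n\to\zo^m$ is a \emph{$(k,\eps)$ non-malleable two-source extractor} if $F(X,Y)$ is $\eps$-uniform given $F(f(X),g(Y))$ whenever $X,Y$ are independent $(n,k)$-sources and at least one of $f,g:\zo^n\to\zo^n$ has no fixed point.
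\end{definition}

\paragraph{The seeded case and privacy amplification.}
Dodis and Wichs showed that seeded non-malleable extractors yield two-round privacy amplification against an active adversary. The first explicit construction \cite{DLWZ11} needed entropy rate above $1/2$. Chattopadhyay, Goyal and Li \cite{CGL16} reached polylogarithmic entropy by generating a short advice string and passing it to a correlation breaker. Refinements of that scheme, including \cite{CL16,Li17}, led to the main theorem of Li \cite{Li18}. It gives, for every constant integer $a\ge2$, an explicit seeded non-malleable extractor with
\begin{equation}\label{eq:li}
k\ge C_0\bigl(\log\log n+a\log\tfrac1\eps\bigr),\qquad
d=O(\log n)+2^{O(a(\log\log(1/\eps))^{1/a})}\log\tfrac1\eps,\qquad m=\Omega(k).
\end{equation}
This entropy bound is optimal up to the constant \cite{GS18}. The proof builds a hierarchy of mergers that reuse the entropy of the source.

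Li later achieved $d=O(\log(n/\eps))$ \cite{Li23}, and that paper is the closest to ours. It draws on the ten-source non-malleable extractor of Chattopadhyay and Zuckerman \cite{CZ14}, which rests on a sum-product theorem. It constructs in turn a non-malleable somewhere condenser, a correlation breaker with advice, and a non-malleable two-source extractor. A reduction from \cite{Li17} then gives the seeded extractor.

\paragraph{The seedless case and non-malleable codes.}
A non-malleable two-source extractor whose preimages can be sampled gives a non-malleable code \cite{DPW10} in the $2$-split-state model \cite{CG14}. Constant rate was first obtained with constant error \cite{Li18}, then with negligible error \cite{AO20}, and then with exponentially small error \cite{Li23}. Recently Li \cite{Li26} obtained non-malleable two-source extractors for every constant entropy rate, and Doron and Goodman \cite{DG26} obtained new low-error extractors and correlation breakers. These two papers handle much weaker pairs of sources than we do. Both use approximate duality, a consequence of the polynomial Freiman--Ruzsa theorem.

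\subsection{Our Results}

\begin{theorem}\label{thm:main}
There is a constant $C_0$ with the following property. For all integers $n\ge4$ and $k\le n$ and all $0<\eps<1$ with $k\ge C_0(\log\log n+\log(1/\eps))$, there is an explicit seeded $(k,\eps)$ non-malleable extractor $\zo^n\times\zo^d\to\zo^m$ with $d=O(\log(n/\eps))$ and $m=\lfloor k/4\rfloor$.
\end{theorem}

This contains \eqref{eq:li} for every $a$, as well as the other trade-offs between entropy and seed length in \cite{Li18}. The only pseudorandom object imported into the proof is the seeded extractor of \cite{GUV09}, which the earlier proofs also use. There is no advice generator, flip-flop, correlation breaker or recursion, and no theorem of additive combinatorics is assumed. The same lemmas give the seedless results.

\begin{theorem}\label{thm:two}
For some constant $\gamma>0$ and all large $n$, there is an explicit $((1-\gamma)n,2^{-\Omega(n)})$ non-malleable two-source extractor with $\Omega(n)$ output bits.
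\end{theorem}

\begin{theorem}\label{thm:code}
For all large $n$, there is a non-malleable code in the $2$-split-state model with block length $2n$, rate $\Omega(1)$, error $2^{-\Omega(n)}$, and polynomial-time encoding and decoding.
\end{theorem}

The parameters in all three theorems were already attained in \cite{Li23}, so our contribution is the construction and its proof. The remaining applications in \cite{Li18} come from published reductions, which we do not repeat. Theorem~\ref{thm:main} can be used in the privacy amplification protocol of \cite{DW09}. Theorem~\ref{thm:two} can be used in the reductions of \cite{Li17,BDT17} that give two-source extractors and Ramsey graphs.

\subsection{Overview of the Construction and Techniques}

Write the seed as three elements $(a,b,c)$ of a field $\F=\F_2[\theta]$ of size $2^\ell$, and the tampered seed as $(a',b',c')$. Our twelve \emph{rows} are
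\[
c,\qquad a+b,\qquad a+\theta b,\qquad a+cb
\]
and their images under cyclic shifts of $(a,b,c)$. We show that some row keeps $\Omega(\ell)$ bits of entropy given its own tampered version. We then extract alternately from the source and from the rows, using each row once. At the good row the message becomes independent of the tampered message, and it stays so afterwards. The number of steps is constant, which accounts for the optimal parameters.

\paragraph{Why some row is good.}
Suppose first that every row is exactly determined by its tampered version. The row $a+b$ forces the maps $a\mapsto a'$ and $b\mapsto b'$ to be $\F_2$-affine, with a common linear part. The row $a+\theta b$ makes this linear part commute with $\theta$, and hence with all of $\F$. The row $a+cb$ then forces $c'=c$, and by symmetry the seed was not changed at all.

In an approximate version of this argument, the passage from $\theta$ to all of $\F$ takes $\ell$ steps, and the losses could add up. To control them we give each element of $\F\times\F$ a cost, defined by Shannon entropy. We show that every $x\in\F$ is the first coordinate of a cheap element, and that all other elements with first coordinate $x$ are expensive. A moderate bound on the cost therefore improves itself to a small one at every step.

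\paragraph{Sources of the ideas.}
Non-malleable somewhere condensers, and their use to reduce the problem to a constant number of rows, are due to Li \cite{Li23}. The connection between tampering and sum-product growth in $\F\times\F$ is from \cite{CZ14}, and Bourgain \cite{Bou05} proved a sum-product theorem in that ring for prime fields. The rows $a,b,c,a+cb$ form the ordinary somewhere condenser of \cite{BKSSW05}. Section~\ref{sec:alt} is a variant of the merger of Chattopadhyay and Li \cite{CL16}, which builds on \cite{DP07,CS16}. The self-improving bound on multipliers follows a pattern from sum-product proofs \cite{BKT04,Tao09}. Our entropy estimates are in the style of the entropic Ruzsa calculus and Balog--Szemer\'edi--Gowers lemma \cite{Ruz09,Tao10}; see \cite{MO25,GGK26} for entropic sum-product results. What we add is the twelve-row condenser in characteristic two, its direct analysis, and the observation that one alternating extraction through its rows is already the desired extractor.

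\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} lists the facts we assume. Section~\ref{sec:alt} treats alternating extraction, and Section~\ref{sec:cond} treats the condenser. Section~\ref{sec:seeded} combines them to prove Theorem~\ref{thm:main}. Section~\ref{sec:two} proves the seedless results, and Section~\ref{sec:open} poses two questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and a prime marks the tampered version of a variable. \emph{Explicit} means computable in deterministic polynomial time.

\subsection{Probability Distributions}

A map is \emph{balanced} if it sends the uniform distribution to the uniform distribution. Such a map does not increase deficiency. The distance of $A$ from uniform given $B$ is a convex function of the law of $(A,B)$. We may therefore write a source as a convex combination and bound this distance on each component.

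\subsection{Shannon Entropy and Average Conditional Min-Entropy}

We write $H$ for Shannon entropy and $I$ for mutual information. Submodularity is used in the following form.

\begin{fact}\label{fact:sub}
If $Z$ is a function of $P$ and also a function of $Q$, then
\[
H(Z)\le I(P;Q)=H(P)+H(Q)-H(P,Q)=H(Q)-H(Q\mid P).
\]
\end{fact}

Indeed, $H(Z)=I(Z;Z)\le I(P;Q)$ by data processing.

The average conditional min-entropy is $\thinf(Z\mid T)=-\log\sum_t\max_z\Pr[Z=z,\,T=t]$. It does not decrease when $T$ is replaced by a function of $T$. It is unchanged when we append to $T$ a variable independent of $(Z,T)$.

\begin{fact}[\cite{DORS08}]\label{fact:chain}
If $M$ is a string of $b$ bits, then $\thinf(Z\mid T,M)\ge\thinf(Z\mid T)-b$.
\end{fact}

\subsection{Prerequisites from Previous Work}

A \emph{$(k,\eta)$-extractor} will always mean a strong average-case one. That is, $\Ext(Z,S)$ is $\eta$-uniform given $(S,T)$ whenever $\thinf(Z\mid T)\ge k$ and $S$ is uniform and independent of $(Z,T)$.

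\begin{theorem}[\cite{GUV09}, with \cite{DORS08} for the average case]\label{thm:guv}
There is an integer constant $c_0\ge1$ such that an explicit $(2m,\eta)$-extractor $\zo^n\times\zo^s\to\zo^m$ exists whenever $0<\eta\le1/2$, $c_0\log(1/\eta)\le m\le n/2$ and $s\ge c_0\log(n/\eta)$.
\end{theorem}

An irreducible polynomial of degree $\ell$ over $\F_2$ can be found in deterministic time polynomial in $\ell$ \cite{Sho90}. Arithmetic in $\F_{2^\ell}$ is therefore explicit. We identify this field with $\zo^\ell$ by an $\F_2$-linear map.

\section{Alternating Extraction}\label{sec:alt}

\begin{construction}\label{con:alt}
Two parties hold independent inputs $X$ and $Y$. In step $i$ the \emph{speaker} is the holder of $X$ if $i$ is odd, and the holder of $Y$ if $i$ is even. The other party is the \emph{listener}, and its input is denoted by $L_i$.

The initial message $S_0\in\zo^{m_0}$ is a function of $Y$. For $i=1,\dots,r$, the speaker computes a function $Z_i$ of its input and sends
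\[
S_i=\Ext_i(Z_i,S_{i-1})\in\zo^{m_i}.
\]
A \emph{tampered run} replaces $S_0$ and each $Z_i$ by arbitrary functions $S_0'$ and $Z_i'$ of the same respective inputs, and produces $S_i'=\Ext_i(Z_i',S_{i-1}')$. Let $T_i=(S_0,S_0',\dots,S_i,S_i')$.
\end{construction}

We first analyze a single step.

\begin{lemma}\label{lem:step}
Let $X$ and $Y$ be independent given $T$. Let $S$ be a function of $(Y,T)$, and let $Z,E$ be functions of $(X,T)$ with $\thinf(Z\mid E,T)\ge k$. Let $\Ext$ be a $(k,\eta)$-extractor.
\begin{enumerate}
\item If $S$ is $\delta$-uniform given $T$, then $\Ext(Z,S)$ is $(\delta+\eta)$-uniform given $(E,Y,T)$.
\item If $T$ is constant and $S$ has deficiency at most $\Delta$, then $\Ext(Z,S)$ is $2^\Delta\eta$-uniform given $(E,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(s,t)\in[0,1]$ be the distance of $\Ext(Z,s)$ from uniform given $E$, conditioned on $T=t$. By conditional independence, the distance to be bounded is $\E\,\phi(S,T)$. The extractor property says that $\E\,\phi(U,T)\le\eta$ for an independent uniform $U$. Replacing $U$ by $S$ adds at most $\delta$ in the first case, and multiplies the bound by at most $2^\Delta$ in the second.
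\end{proof}

The next lemma says that one good row is enough.

\begin{lemma}\label{lem:alt}
In Construction~\ref{con:alt}, let each $\Ext_i$ be a $(k_i,2^{-3\lambda})$-extractor, where $\lambda>0$. Put
\[
k_i^*=k_i+m_i+2(m_{i-2}+m_{i-4}+\cdots),
\]
the sum running over nonnegative indices. Suppose that
\begin{itemize}
\item $S_0$ has deficiency at most $2\lambda$;
\item $\hinf(Z_i)\ge k_i^*$ for every $i$;
\item $\thinf(Z_h\mid Z_h')\ge k_h^*$ for some $h\in\{1,\dots,r\}$.
\end{itemize}
Then $S_r$ is $r2^{-\lambda}$-uniform given $(T_{r-1},S_r',L_r)$.
\end{lemma}

\begin{proof}
Let $P_i=T_{i-1}$ for $i<h$, with $P_0$ empty, and let $P_i=(T_{i-1},S_i')$ for $i\ge h$. We prove by induction on $i\ge1$ that $S_i$ is $i2^{-\lambda}$-uniform given $(P_i,L_i)$. We apply Lemma~\ref{lem:step}, with the speaker's input in the role of $X$, to
\[
T=P_{i-1},\qquad S=S_{i-1},\qquad Z=Z_i,\qquad
E=\begin{cases}\text{empty}&\text{if }i<h,\\ Z_h'&\text{if }i=h,\\ S_i'&\text{if }i>h.\end{cases}
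\]
Since $T$ is the transcript of a deterministic two-party protocol, $X$ and $Y$ are independent given $T$. The seed $S_{i-1}$ is a function of $(L_i,T)$. The variable $E$ is a function of the speaker's input and $T$; for $i>h$ this holds because $T$ contains $S_{i-1}'$.

Let $M=(S_{i-2},S_{i-2}',S_{i-4},S_{i-4}',\dots)$ list the speaker's earlier messages. Then $T$ is a function of $(M,L_i)$, so
\[
\thinf(Z_i\mid E,T)\ge\thinf(Z_i\mid E,M,L_i)\ge k_i.
\]
For the last inequality, use Fact~\ref{fact:chain} to remove $M$, and also $E$ if $i>h$. Then remove $L_i$, which is independent of $(Z_i,Z_i')$.

Part 2 of Lemma~\ref{lem:step} now applies if $i=1$, and part 1 applies by induction if $i>1$. Hence $S_i$ is $i2^{-\lambda}$-uniform given $(E,L_i,T)$. This triple determines $S_{i-1}$ and $S_{i-1}'$, and also $S_i'$ if $i\ge h$. It therefore determines $(P_i,L_i)$.
\end{proof}

\section{Non-Malleable Somewhere Condenser}\label{sec:cond}

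Let $\F=\F_2[\theta]$ be the field with $2^\ell$ elements, where $\ell\ge5$, and put $\kappa=\ell/4000$.

\begin{construction}\label{con:rows}
The rows $\rho_1,\dots,\rho_{12}:\F^3\to\F$ send $(a,b,c)$ to the entries of the table
\[
\begin{array}{cccc}
c,&\quad a+b,&\quad a+\theta b,&\quad a+cb,\\
a,&\quad b+c,&\quad b+\theta c,&\quad b+ac,\\
b,&\quad c+a,&\quad c+\theta a,&\quad c+ba.
\end{array}
\]
Each $\rho_j$ is balanced, and the family is invariant under cyclic shifts of $(a,b,c)$.
\end{construction}

\begin{theorem}\label{thm:cond}
Let $0<\lambda\le\kappa/4$. Let $Y$ be a source on $\F^3$ of deficiency at most $\lambda$, and let $f:\F^3\to\F^3$ have no fixed point in the support of $Y$. Then $Y$ is a convex combination of sources in which, apart from components of total weight at most $15\cdot2^{-\lambda}$, every component $Y^*$ has deficiency at most $2\lambda$ and satisfies
\[
\thinf\bigl(\rho_j(Y^*)\mid\rho_j(f(Y^*))\bigr)\ge\kappa/2\qquad\text{for some }j.
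\]
\end{theorem}

\subsection{The cost of a multiplier}

We regard a value and its tampered version as one element of the ring $\R=\F\times\F$, with coordinatewise operations. We identify $x\in\F$ with the \emph{diagonal} element $(x,x)$. The units of $\R$ are the elements with both coordinates nonzero.

Let $V=(v,v')$ be a random element of $\R$, and let $V_1,V_2,V_3$ be independent copies of it. Define the \emph{cost} of $\xi\in\R$ by
\[
\|\xi\|=H(V_1+\xi V_2)-H(V)\ \ge 0.
\]

\begin{lemma}\label{lem:cost}
For all $\xi,\eta\in\R$:
\begin{enumerate}
\item $\|\xi\eta\|\le\|\xi\|+\|\eta\|$, and $\|\xi^{-1}\|=\|\xi\|$ if $\xi$ is a unit;
\item $\|\xi+\eta\|\le\|\xi\|+\|\eta\|+\|1\|$;
\item $\|\xi\|\ge I(v;v')$ if $\xi$ is neither zero nor a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Fact~\ref{fact:sub} to
\[
Z=V_1+\xi\eta V_2,\qquad P=(V_1,V_2),\qquad Q=(V_1+\xi V_3,\ V_3+\eta V_2).
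\]
In characteristic two, $Z$ is the first entry of $Q$ plus $\xi$ times the second. Since $H(P,Q)=3H(V)$, we get $H(Z)\le H(V)+\|\xi\|+\|\eta\|$. The claim about inverses follows from $V_1+\xi^{-1}V_2=\xi^{-1}(V_2+\xi V_1)$.

(2) Apply Fact~\ref{fact:sub} to
\[
Z=V_1+V_3+(\xi+\eta)V_2,\qquad P=(V_1+V_3,\ V_2),\qquad Q=(V_1+\xi V_2,\ V_3+\eta V_2).
\]
Again $H(P,Q)=3H(V)$, so $H(Z)\le H(V)+\|1\|+\|\xi\|+\|\eta\|$. On the other hand, $H(Z)\ge H(Z\mid V_3)=H(V)+\|\xi+\eta\|$.

(3) By symmetry let $\xi=(0,x)$ with $x\ne0$. Then $V_1+\xi V_2=(v_1,\,v_1'+xv_2')$ has entropy at least $H(v_1)+H(v_1'+xv_2'\mid V_1)=H(v)+H(v')$.
\end{proof}

These rules force a large set of cheap multipliers to be diagonal.

\begin{lemma}\label{lem:rigid}
Suppose $I(v;v')>16\tau$, and let $\Gamma=\{\xi\in\R:\|\xi\|\le\tau\}$. If $1,\theta\in\Gamma$ and the elements of $\Gamma$ have more than $2^{\ell/2}$ distinct first coordinates, then every element of $\Gamma$ is diagonal.
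\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cost}(3), an element of cost at most $16\tau$ is zero or a unit. Choose a set $\Gamma_0\subseteq\Gamma$ of more than $2^{\ell/2}$ elements with distinct first coordinates.

Let $x\in\F$. By pigeonhole there are distinct pairs $(\alpha_1,\beta_1),(\alpha_2,\beta_2)\in\Gamma_0^2$ such that $\alpha_1+x\beta_1$ and $\alpha_2+x\beta_2$ have the same first coordinate. We have $\beta_1\ne\beta_2$, since otherwise $\alpha_1=\alpha_2$ as well. Thus $\beta_1+\beta_2$ is nonzero and has cost at most $3\tau$, so it is a unit. The element
\[
\xi_x=(\alpha_1+\alpha_2)(\beta_1+\beta_2)^{-1}
\]
has first coordinate $x$ and cost at most $6\tau$. Moreover,
\begin{equation}\label{eq:unique}
\text{if $\xi$ has first coordinate $x$ and $\|\xi\|\le9\tau$, then $\xi=\xi_x$,}
\end{equation}
because $\xi+\xi_x$ is a non-unit of cost at most $16\tau$. In particular, any cost that is at most $9\tau$ is at most $6\tau$.

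If a diagonal element $x$ has cost at most $6\tau$, then $\theta x$ and $\theta x+1$ have cost at most $9\tau$, and hence at most $6\tau$. Starting from $0$, these two operations reach every element of $\F=\F_2[\theta]$. So all diagonal elements have cost at most $6\tau$, and \eqref{eq:unique} gives $\xi_x=(x,x)$ for all $x$. Applying \eqref{eq:unique} to the elements of $\Gamma$ finishes the proof.
\end{proof}

\subsection{A good row for Shannon entropy}

\begin{lemma}\label{lem:shannon}
Let $Y=(a,b,c)$ and $Y'=(a',b',c')$ be jointly distributed on $\F^3$, with $H(Y)\ge3\ell-\kappa$ and with $c\ne c'$ always. Then $H(\rho_j(Y)\mid\rho_j(Y'))>\kappa$ for some $j$.
\end{lemma}

\begin{proof}
Suppose not, and put $A=(a,a')$, $B=(b,b')$ and $C=(c,c')$. Below, $\Xi$ stands for any one of $1$, $\theta$ and $C$. Each of $A$, $B$, $C$ and $A+\Xi B$ is a row paired with its tampered version, so
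\begin{equation}\label{eq:up}
H(A),\ H(B),\ H(C),\ H(A+\Xi B)\ \le\ \ell+\kappa.
\end{equation}
Since $H(Y)\ge3\ell-\kappa$, it follows that
\begin{equation}\label{eq:low}
H(a\mid B,C),\ H(b\mid A,C),\ H(c\mid A,B)\ \ge\ \ell-3\kappa.
\end{equation}
We will use these bounds to find a distribution that contradicts Lemma~\ref{lem:rigid}.

\medskip
\noindent\emph{Step 1: resampling.}
Given $(A,B,C)$, draw $V$ from the law of $A$ given $B$, and independently draw $W$ from the law of $B$ given $A$. Both $(V,B)$ and $(A,W)$ are then distributed as $(A,B)$. By \eqref{eq:up} and \eqref{eq:low},
\begin{align*}
H(A,B\mid V,W,C)&=H(A,B,C)+H(A\mid B)+H(B\mid A)-H(V,W,C)\\
&\ge(3\ell-\kappa)+2(\ell-3\kappa)-3(\ell+\kappa)=2\ell-10\kappa.
\end{align*}
Consider the identity
\[
W+\Xi V=(W+A)+(A+\Xi B)+\Xi(B+V).
\]
Given $C$, it shows that $W+\Xi V$ is a function of $P=(V,W)$ and also of $Q=(W+A,\,A+\Xi B,\,B+V)$. Each entry of $Q$ has entropy at most $\ell+\kappa$, and $(P,Q)$ determines $(A,B)$. Fact~\ref{fact:sub}, applied conditionally on $C$, gives
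\begin{equation}\label{eq:path}
H(W+\Xi V\mid C)\le H(Q)-H(A,B\mid V,W,C)\le\ell+13\kappa.
\end{equation}

\medskip
\noindent\emph{Step 2: the three multipliers are cheap on average.}
Let $\Omega=(A,B)$. Conditioned on $\Omega=\omega$, the variables $V$, $W$ and $C$ are independent. Write $H_\omega$ and $I_\omega$ for entropy and information under this conditioning, and $\|\cdot\|_\omega$ for the cost defined by the conditional law of $V=(v,v')$.

Under this conditioning, let $V_1,V_2$ be copies of $V$, independent of each other and of $W$. For fixed $\xi$, apply Fact~\ref{fact:sub} to $Z=V_1+\xi V_2$, $P=(V_1,V_2)$ and $Q=(W+V_1,\,W+\xi V_2)$. This gives
\[
\|\xi\|_\omega\le H_\omega(W+V)+H_\omega(W+\xi V)-H_\omega(W)-H_\omega(V).
\]
Now put $\xi=\Xi$ and average over $(\Omega,C)$. By conditional independence, the first two terms average to $H(W+V\mid\Omega,C)$ and $H(W+\Xi V\mid\Omega,C)$, which are bounded by \eqref{eq:path}. The last two average to $H(B\mid A)$ and $H(A\mid B)$. Hence
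\[
\E\,\|\Xi\|_\Omega\le2(\ell+13\kappa)-2(\ell-3\kappa)=32\kappa.
\]
We also have $\E\,H_\Omega(c)\ge\ell-3\kappa$ by \eqref{eq:low}, and
\[
\E\,I_\Omega(v;v')=I(a;a'\mid B)\ge H(a\mid B)-H(a\mid a')\ge\ell-4\kappa.
\]

\medskip
\noindent\emph{Step 3: fixing $\Omega$.}
By Step 2 there is a value $\omega$ with
\[
\|1\|_\omega+\|\theta\|_\omega+\E\bigl[\,\|C\|_\omega\bigm|\Omega=\omega\,\bigr]+\bigl(\ell-H_\omega(c)\bigr)+\bigl(\ell-I_\omega(v;v')\bigr)\le103\kappa.
\]
All five terms are nonnegative, so each is at most $103\kappa$. Condition on this $\omega$, and put $\tau=206\kappa$ and $\Gamma=\{\xi:\|\xi\|_\omega\le\tau\}$. Then $1,\theta\in\Gamma$ and $I_\omega(v;v')\ge3897\kappa>16\tau$. By Markov's inequality, $C\in\Gamma$ with probability at least $1/2$. If $\Gamma$ had at most $2^{\ell/2}$ distinct first coordinates, then splitting on the event $C\in\Gamma$ would give
\[
H_\omega(c)\le1+3\ell/4<\ell-103\kappa,
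\]
which is false. So Lemma~\ref{lem:rigid} applies, and every element of $\Gamma$ is diagonal. But $C$ is never diagonal, and it lies in $\Gamma$ with positive probability. This is a contradiction.
\end{proof}

\subsection{A good row for min-entropy}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $U$ be uniform on $\F^3$, and define
\[
G_j=\Bigl\{y\in\F^3:\ \Pr\bigl[\rho_j(U)=\rho_j(y)\bigm|\rho_j(f(U))=\rho_j(f(y))\bigr]\le2^{-\kappa}\Bigr\}.
\]
Call $y$ \emph{bad} if $f(y)\ne y$ and $y$ lies in no $G_j$. We claim that at most $3\cdot2^{3\ell-\kappa}$ points are bad. Otherwise more than $2^{3\ell-\kappa}$ bad points are changed by $f$ in the same coordinate, and by cyclic symmetry we may take it to be the third. Let $\bar Y$ be uniform on these points. For every $j$, each value of $\rho_j(f(\bar Y))$ leaves fewer than $2^\kappa$ possible values of $\rho_j(\bar Y)$, since each of them has conditional probability above $2^{-\kappa}$ under $U$. This contradicts Lemma~\ref{lem:shannon} and proves the claim.

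Thus $Y$ is bad with probability at most $3\cdot2^{\lambda-\kappa}\le3\cdot2^{-\lambda}$. Partition the rest of its support according to the least $j$ with $y\in G_j$. Discard the bad points and all parts of probability below $2^{-\lambda}$, which together have weight at most $15\cdot2^{-\lambda}$. Conditioning $Y$ on a remaining part gives a source $Y^*$ of deficiency at most $2\lambda$, supported in some $G_j$. For all $z,z'$ we then have
\[
\Pr[\rho_j(Y^*)=z,\ \rho_j(f(Y^*))=z']\le2^{2\lambda}\cdot2^{-\kappa}\Pr[\rho_j(f(U))=z'].
\]
Maximizing over $z$ and summing over $z'$ gives $\thinf(\rho_j(Y^*)\mid\rho_j(f(Y^*)))\ge\kappa-2\lambda\ge\kappa/2$.
\end{proof}

\section{The Construction of the Seeded Non-Malleable Extractor}\label{sec:seeded}

With $c_0$ as in Theorem~\ref{thm:guv}, set
\begin{gather*}
\lambda=\lceil\log(1/\eps)\rceil+6,\qquad s=c_0(\lceil\log n\rceil+3\lambda),\qquad \ell=216000\,s,\\
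t=c_0(\lceil\log\ell\rceil+3\lambda),\qquad m=\lfloor k/4\rfloor.
\end{gather*}
Then $\kappa=54s$ and $t=O(\log\log n+\log(1/\eps))$. Choose $C_0$ so that the hypothesis of Theorem~\ref{thm:main} implies $k\ge100t$. Theorem~\ref{thm:guv} supplies extractors
\begin{gather*}
\Ext_x:\zo^n\times\zo^s\to\zo^t,\qquad \Ext_y:\zo^\ell\times\zo^t\to\zo^s,\\
\Ext_{\mathrm{out}}:\zo^n\times\zo^s\to\zo^m.
\end{gather*}
Each has error $2^{-3\lambda}$ and requires min-entropy equal to twice its output length.

\begin{construction}\label{con:seeded}
The inputs are a source $x\in\zo^n$ and a seed $y\in\F^3=\zo^{3\ell}$.
\begin{enumerate}
\item Let $S_0$ be the first $s$ bits of $y$.
\item For $j=1,\dots,12$, compute $S_{2j-1}=\Ext_x(x,S_{2j-2})$ and $S_{2j}=\Ext_y(\rho_j(y),S_{2j-1})$.
\item Output $\nmExt(x,y)=S_{25}=\Ext_{\mathrm{out}}(x,S_{24})$.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
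The construction is explicit, and its seed length is $3\ell=O(\log(n/\eps))$. Let $X$ be an $(n,k)$-source and let $f$ have no fixed point. Decompose the uniform seed by Theorem~\ref{thm:cond}, and let $Y^*$ be a component that is not discarded. The computations of $\nmExt(X,Y^*)$ and $\nmExt(X,f(Y^*))$ are a run and a tampered run of Construction~\ref{con:alt} with $r=25$. We check the hypotheses of Lemma~\ref{lem:alt}.
\begin{itemize}
\item The prefix $S_0$ has deficiency at most $2\lambda$.
\item For odd $i$ we have $Z_i=X$ and $k_i^*\le3m+24t\le k$.
\item For even $i$ we have $k_i^*\le3s+24s=\kappa/2$. Every row $\rho_j(Y^*)$ has min-entropy at least $\ell-2\lambda\ge\kappa/2$, and one of them has average min-entropy at least $\kappa/2$ given its tampered version.
\end{itemize}
Hence $S_{25}$ is $25\cdot2^{-\lambda}$-uniform given $(S_{25}',Y^*)$. Averaging over the components, including the discarded ones, bounds the error by $40\cdot2^{-\lambda}<\eps$.
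\end{proof}

\section{Non-Malleable Two-Source Extractor and Non-Malleable Code}\label{sec:two}

When either input may be tampered with, both parties go through their twelve rows. To make preimages easy to sample we use linear extractors, as in \cite{CGL16,Li17}. A standard polynomial hash suffices.

\begin{lemma}\label{lem:hash}
For $1\le w\le\ell/2$ there is an explicit $(2w,\sqrt{\ell2^{-w}})$-extractor $\zo^\ell\times\zo^{4w}\to\zo^w$. It is $\F_2$-linear for each seed, and on the zero seed it returns the first $w$ bits of its input.
\end{lemma}

\begin{proof}
Parse the input $z$ as a string $z_0$ of $w$ bits, followed by the zero-padded coefficients of a polynomial $p_z$ over $\F_{2^{2w}}$ of degree less than $\ell$. On seed $(\alpha,\beta)\in\F_{2^{2w}}^2$, output $z_0$ plus the first $w$ bits of $\beta p_z(\alpha)$. Two distinct inputs collide with probability at most $2^{-w}+\ell2^{-2w}$. If the source has largest point probability $p$, Cauchy--Schwarz then bounds the distance from uniform, given the seed, by $\frac12\sqrt{2^wp+\ell2^{-w}}$. This bound is concave in $p$, and the average of $p$ over the side information is at most $2^{-2w}$.
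\end{proof}

\begin{construction}\label{con:two}
Let $\ell=\lceil n/3\rceil$, and regard $x,y\in\zo^n$ as elements of $\F^3$ by appending at most two zeros. Set
\[
u=\bigl\lfloor\kappa/(6\cdot4^{25})\bigr\rfloor,\qquad m_i=4^{25-i}u,\qquad\lambda=\lfloor u/7\rfloor,\qquad m=\lfloor\lambda/2\rfloor.
\]
Let $\Ext_i$ be the extractor of Lemma~\ref{lem:hash} with $w=m_i$. Run Construction~\ref{con:alt} with $S_0$ the first $m_0$ bits of $y$, and with
\[
Z_{2j-1}=\rho_j(x),\quad Z_{2j}=\rho_j(y)\quad(1\le j\le12),\qquad Z_{25}=a,\ \text{ where }x=(a,b,c).
\]
The output $F(x,y)$ is the first $m$ bits of $S_{25}$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For large $n$, each $\Ext_i$ has error at most $2^{-3\lambda}$, and $k_i^*\le3m_0\le\kappa/2$. Let $X,Y$ be independent $(n,n-\lambda+2)$-sources. After padding, each has deficiency at most $\lambda$. Apply Theorem~\ref{thm:cond} to one of them whose tampering function has no fixed point. On each component that is not discarded, $S_0$ and all the $Z_i$ have deficiency at most $2\lambda$, and $\thinf(Z_h\mid Z_h')\ge\kappa/2$ for some $h$. By Lemma~\ref{lem:alt}, $F$ is an $(n-\lambda+2,\,40\cdot2^{-\lambda})$ non-malleable two-source extractor. Both $\lambda$ and $m$ are $\Omega(n)$.
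\end{proof}

We turn to codes.

\begin{definition}
Let $\Enc:\zo^m\to(\zo^n)^2$ be randomized and let $\Dec:(\zo^n)^2\to\zo^m$ be deterministic, with $\Dec(\Enc(\mu))=\mu$ always. This code has \emph{rate} $m/(2n)$. It is \emph{non-malleable with error $\eps$ in the $2$-split-state model} if for all $f,g:\zo^n\to\zo^n$ there is a random map $G$, supported on the identity and the constant maps, such that $\Dec((f,g)(\Enc(\mu)))$ is within distance $\eps$ of $G(\mu)$ for every message $\mu$.
\end{definition}

\begin{theorem}[\cite{CG14}]\label{thm:cg}
Let $F$ be an $(n-\log(1/\eps),\eps)$ non-malleable two-source extractor with $m$ output bits, where $\eps<2^{-m}$. Decode by $F$, and encode $\mu$ as a uniform element of $F^{-1}(\mu)$. This code is non-malleable with error $O(2^m\eps)$ in the $2$-split-state model.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Theorem~\ref{thm:cg} applies to Construction~\ref{con:two} and gives error $O(2^{m-\lambda})=2^{-\Omega(n)}$. It remains to sample, in polynomial time, an element of $F^{-1}(\mu)$ whose law is within $O(2^{m-\lambda})$ of uniform.

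Draw $x=(a,b,c)$ and $y$ uniformly from $\zo^n$, and let $Q=(b,c,y,S_0,\dots,S_{24})$. For fixed $b$ and $c$, every row of $x$ is affine in $a$. The values of $a$ consistent with $Q$ therefore form an affine space $\mathcal A_Q$ over $\F_2$, whose equations we know. On this space the output is a linear function of $a$. Call $Q$ \emph{good} if this function maps $\mathcal A_Q$ onto $\zo^m$.

If $Q$ is good, use Gaussian elimination to resample $a$ uniformly among the points of $\mathcal A_Q$ with output $\mu$, and return $(x,y)$. Otherwise return $x=\mu0^{n-m}$ and $y=0^n$. In the second case $S_{24}=0$, so the returned pair decodes to $\mu$ in both cases.

Let $p$ be the probability that $Q$ is not good. Apply Lemma~\ref{lem:alt} to the first $24$ steps, with all tampered variables constant. It shows that $S_{24}$ is $24\cdot2^{-\lambda}$-uniform given $T=(S_0,\dots,S_{23})$. Also $\thinf(a\mid b,c,T)\ge\ell-2m_0\ge2u$. By Lemma~\ref{lem:step} with $E=(b,c)$, the output $F(x,y)$ on the initial uniform pair is $25\cdot2^{-\lambda}$-uniform given $Q$. When $Q$ is not good, this output lies in a proper affine subspace, so it is at distance at least $1/2$ from uniform. Hence $p\le50\cdot2^{-\lambda}$.

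The first case returns each preimage of $\mu$ having good $Q$ with probability
\[
\frac{|\mathcal A_Q|}{2^{2n}}\cdot\frac{2^m}{|\mathcal A_Q|}=2^{m-2n}.
\]
So there are $(1-p)2^{2n-m}$ such preimages, and there are at most $p2^{2n}$ others. The sampler is therefore within $p+2^mp/(1-p)=O(2^{m-\lambda})$ of uniform on $F^{-1}(\mu)$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

We have not optimized the constants, and they are far too large for practical use. The proof guarantees a row that keeps about $\ell/4000$ bits given its tampered version. What is the true fraction for these twelve rows? A second question is whether alternating extraction can be removed as well. It would be interesting to find an equally short analysis of a construction that extracts once from the source and then takes a single inner product with a low-degree encoding of the seed.

\end{document}
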